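\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\ii}{\mathrm{i}}

\title[Iterated residue formula for the Baker--Akhiezer function]
{Iterated residue formula for the Baker--Akhiezer function: a proof by moving one contour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the Felder--Veselov formula for the Baker--Akhiezer function of type $A$ as an iterated residue. Moving one contour shows that the residue takes quasi-invariants in $k$ variables to quasi-invariants in $k+1$ variables, and a degree count does the rest. We use no kernel identity and no earlier result on the Baker--Akhiezer function, not even its existence. The same lemma covers the trigonometric case, and the Selberg-type formulas follow from the residue ones.
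\end{abstract}

\maketitle

\section{Introduction}

Baker--Akhiezer (BA) functions attached to root systems go back to Chalykh and Veselov \cite{CV}, who carried Krichever's method \cite{Kri} over to several variables. Their general theory was developed in \cite{VSCh, CFV}. Fix a positive integer $m$ and put $A(x)=\prod_{i<j}(x_i-x_j)$. The rational BA function of type $A_{n-1}$ is the solution of the Calogero--Moser equation
\begin{equation}\label{Sch}
L\Psi^{(n)}=-(\lambda,\lambda)\Psi^{(n)},\qquad
L=-\Delta+\sum_{i<j}^n\frac{2m(m+1)}{(x_i-x_j)^2},
\end{equation}
which has the form
\begin{equation}\label{form}
\Psi^{(n)}(x,\lambda)=\frac{P(x,\lambda)}{A(x)^mA(\lambda)^m}\,e^{(\lambda,x)},
\qquad x,\lambda\in\mathbb C^n .
\end{equation}
Here $P$ is a polynomial, equal to $A(x)^mA(\lambda)^m$ plus terms of lower degree both in $x$ and in $\lambda$.

Felder and Veselov \cite{FV} discovered that $\Psi^{(k+1)}$ is a $k$-fold residue of $\Psi^{(k)}$ against an elementary kernel. Their proof rests on an identity saying that this kernel intertwines the Calogero--Moser operators in $k$ and $k+1$ variables. The identity goes back to Stanley and Macdonald, and is derived in \cite{FV} from Sen's eigenfunction for particles of different masses \cite{Sen}. One then integrates by parts and appeals to the existing theory of BA functions to recognise the result. Kernel identities also underlie the recursion for general coupling due to Halln\"as and Ruijsenaars \cite{HR}. More recently Halln\"as \cite{H} obtained a relativistic version of the residue formula by verifying the BA axioms in the spectral variables.

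In this note we prove the formula without any identity for the kernel. We need only its symmetry, the orders of its zeros and poles, and its leading term. When two points $x_i,x_j$ collide, the residue reduces to a one-dimensional one, and its quasi-invariance can be read off (Lemma \ref{main}). This step is local, so it serves the rational and trigonometric cases at once. The complete proof of the main result, Theorem \ref{th1}, occupies the first half of Section \ref{proofs}. The Selberg-type formulas of \cite{FV} are deduced afterwards.

Two ingredients are borrowed. Lemma \ref{known} is the invariant space argument of Chalykh \cite{Ch1}, in the form given in \cite[Section 3]{CFV}, and its trigonometric version follows the same idea (cf.\ \cite{Ch2}). We include the proofs. The vanishing of the residue when two integration variables sit at the same point has a difference analogue in \cite[Section 3.2]{H}, where it serves to expand a symmetric eigenfunction. What we add is its use to prove quasi-invariance in $x$ directly.

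\section{Rational BA function}

For $z=(z_1,\dots,z_k)$ and $x=(x_1,\dots,x_{k+1})$ put
$$
K(z,x)=\frac{A(x)A(z)}{A^*(z,x)},\qquad
A^*(z,x)=\prod_{i\le j}(z_i-x_j)\prod_{i>j}(x_j-z_i).
$$
A bar denotes the sum of coordinates, $\lambda'=(\lambda_1,\dots,\lambda_k)$ and $c_i=\lambda_i-\lambda_{k+1}$. We assume that $A(\lambda)\neq0$. For distinct $x_j$, let $\sigma$ be the product of small positively oriented circles $|z_i-x_i|=\epsilon$, $i=1,\dots,k$.

\begin{thm}[{\cite[Theorem 2.1]{FV}}]\label{th1}
The BA functions exist and are unique. Starting from $\Psi^{(1)}=e^{\lambda_1x_1}$, they satisfy
\begin{equation}\label{res}
\oint_\sigma K(z,x)^{m+1}e^{\lambda_{k+1}(\bar x-\bar z)}\,\Psi^{(k)}(z,\lambda')\,dz
=\prod_{i=1}^k\frac{2\pi\ii\,c_i^m}{m!}\cdot\Psi^{(k+1)}(x,\lambda).
\end{equation}
\end{thm}

The rational formulas of \cite{FV} are written with $\prod_{i,j}(z_i-x_j)=(-1)^{k(k-1)/2}A^*(z,x)$ in place of $A^*$. This affects only the overall sign, which for our orientation is the one given here.

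To iterate (\ref{res}), let $t_j=(t_{1,j},\dots,t_{j,j})$ for $j<n$, let $t_n=x$, and let $\Sigma$ be the product of the nested circles $|t_{i,j}-x_i|=(n-j)\epsilon$.

\begin{corollary}
For every $n$ we have
$$
\Psi^{(n)}(x,\lambda)=\Big(\frac{m!}{2\pi\ii}\Big)^{\frac{n(n-1)}2}
\frac{e^{\lambda_n\bar x}}{A(\lambda)^m}
\oint_\Sigma\ \prod_{j=1}^{n-1}K(t_j,t_{j+1})^{m+1}e^{(\lambda_j-\lambda_{j+1})\bar t_j}\,dt_j .
$$
\end{corollary}

There is a companion formula in which the power $m+1$ becomes $-m$. Suppose that the $x_j$ have distinct imaginary parts and that $\operatorname{Re}c_i<0$. Let $\gamma$ be the product of the rays $z_i\in x_i+[0,\infty)$.

\begin{thm}[{\cite[Theorem 2.3]{FV}}]\label{th2}
Under these assumptions
$$
\int_\gamma K(z,x)^{-m}e^{\lambda_{k+1}(\bar x-\bar z)}\,\Psi^{(k)}(z,\lambda')\,dz
=\prod_{i=1}^k\frac{m!}{(-c_i)^{m+1}}\cdot\Psi^{(k+1)}(x,\lambda).
$$
\end{thm}

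\section{Trigonometric case}

In the variables $u_i=e^{2x_i}$ the Sutherland operator reads
$$
\mathcal L=-\Delta+\sum_{i<j}\frac{2m(m+1)}{\sinh^2(x_i-x_j)}
=-4\sum_i\Big(u_i\frac{\partial}{\partial u_i}\Big)^2+\sum_{i<j}\frac{8m(m+1)u_iu_j}{(u_i-u_j)^2}.
$$
Its BA function is the solution of $\mathcal L\Phi^{(n)}=-4(\nu,\nu)\Phi^{(n)}$ of the form
\begin{equation}\label{formt}
\Phi^{(n)}(u,\nu)=\frac{Q(u,\nu)}{A(u)^mC_m(\nu)}\,u^\nu,\qquad
C_m(\nu)=\prod_{i<j}\prod_{l=1}^m(\nu_i-\nu_j-l).
\end{equation}
Here $Q$ is a polynomial whose leading term in $\nu$ is $A(u)^mA(\nu)^m$. The normalisation is that $u^{-\nu}\Phi^{(n)}\to1$ \emph{in the chamber}, that is, as all $|u_i/u_{i+1}|\to\infty$. We now write $c_i=\nu_i-\nu_{k+1}$, and $\sigma$ is the product of small circles $|w_i-u_i|=\epsilon$.

\begin{thm}[{\cite[Theorem 3.1]{FV}}]\label{th3}
The trigonometric BA functions exist and are unique. Starting from $\Phi^{(1)}=u_1^{\nu_1}$, they satisfy
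\begin{multline}\label{rest}
\prod_{j=1}^{k+1}u_j^{\nu_{k+1}}\oint_\sigma K(w,u)^{m+1}\prod_{i=1}^kw_i^{m-\nu_{k+1}}\,\Phi^{(k)}(w,\nu')\,dw\\
=(2\pi\ii)^k\prod_{i=1}^k\binom{c_i-1}{m}\cdot\Phi^{(k+1)}(u,\nu).
\end{multline}
\end{thm}

For the Selberg-type version, suppose that the $u_j\ne0$ have distinct arguments and that all $\operatorname{Re}c_i$ are large. Let $\gamma^*$ be the product of the segments from $0$ to $u_i$, $i\le k$.

\begin{thm}[{\cite[Theorem 3.3]{FV}}]\label{th4}
Under these assumptions
\begin{multline*}
\prod_{j=1}^{k+1}u_j^{\nu_{k+1}}\int_{\gamma^*}K(w,u)^{-m}\prod_{i=1}^kw_i^{-m-1-\nu_{k+1}}\,\Phi^{(k)}(w,\nu')\,dw\\
=\prod_{i=1}^k\frac{(-1)^m\,m!}{c_i(c_i+1)\cdots(c_i+m)}\cdot\Phi^{(k+1)}(u,\nu).
\end{multline*}
\end{thm}

\section{Proofs: main lemma}\label{proofs}

Let $\Omega\subset\mathbb C$ be a domain, and let $s_{ij}$ exchange the $i$th and $j$th variables. A holomorphic function $f$ on $\Omega^n$ is \emph{quasi-invariant} if $f-s_{ij}f$ is divisible by $(x_i-x_j)^{2m+1}$ for all $i<j$. We call $F$ \emph{admissible} if $A^mF$ is quasi-invariant. Multiplication by a symmetric holomorphic function preserves admissibility.

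\begin{lemma}\label{main}
If $F$ is admissible on $\Omega^k$, then $\oint_\sigma K(z,x)^{m+1}F(z)\,dz$ is admissible on $\Omega^{k+1}$.
\end{lemma}

\begin{proof}
Put $f=A^mF$ and
$$
J(x)=\oint_\sigma\frac{A(z)f(z)\,dz}{\prod_{a,b}(z_a-x_b)^{m+1}} .
$$
We must show that $A(x)^{2m+1}J$ is quasi-invariant. As $A$ is antisymmetric, this means that along each hyperplane $x_i=x_j$, $i<j$, the function $J$ has a pole of order at most $2m+1$ and $J+s_{ij}J$ has no pole. Being a residue, $J$ is a holomorphic function divided by a power of $A(x)$. So it is enough to work near a point where $x_i=x_j$ and no other coordinates coincide. Let $\sigma_l$ be the small circle around $x_l$, and let $\sigma_{ij}$ be a fixed circle enclosing $x_i$, $x_j$ and no other $x_l$.

If $j\le k$, we may move $z_j$ from $\sigma_j$ to $\sigma_{ij}$. Indeed, this adds to $J$ the integral in which both $z_i$ and $z_j$ run over $\sigma_i$. There we can average over $z_i\leftrightarrow z_j$, which turns the numerator into $\frac12A(z)(f-s_{ij}f)$, a multiple of $(z_i-z_j)^{2m+2}$. Expand this power in $z_i-x_i$ and $z_j-x_i$. Every term contains one of the two to a power at least $m+1$. It therefore has no pole inside $\sigma_i$ in that variable and integrates to zero.

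After this move, which is not needed when $j=k+1$, only the contour of $t=z_i$ separates $x_i$ from $x_j$. Integrating over the other variables gives
$$
J(x)=\oint_{\sigma_i}\frac{h(t,x)\,dt}{(t-x_i)^{m+1}(t-x_j)^{m+1}},
$$
where $h$ is symmetric in $x_i,x_j$ and holomorphic for $x$ near our point and $t$ on and inside $\sigma_{ij}$. Up to a constant, $J$ is the $m$th derivative of $h/(t-x_j)^{m+1}$ at $t=x_i$, so its pole has order at most $2m+1$. Moreover $s_{ij}J$ is the same integral over $\sigma_j$. Hence $J+s_{ij}J$ is the integral over $\sigma_{ij}$, which is holomorphic.
\end{proof}

Below, a \emph{fraction} is a polynomial in $x$ divided by a power of $A(x)$. It is a finite sum of homogeneous terms, and its degree is the largest of their degrees.

\begin{lemma}[cf.\ \cite{Ch1, CFV}]\label{known}
{\rm(a)} The operator $L$ preserves admissibility. So does $\mathcal L$, in the variables $u$.

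{\rm(b)} Let $A(\lambda)\ne0$. Among the functions $re^{(\lambda,x)}$, where $r-1$ is a fraction of negative degree, at most one satisfies {\rm(\ref{Sch})}, and every one admissible on $\mathbb C^n$ does.
\end{lemma}

\begin{proof}
(a) Near a generic point of $x_i=x_j$ use the coordinates $t=x_i-x_j$, $x_i+x_j$ and the remaining $x_l$. Since $A/t$ is even in $t$ and non-zero, admissibility says that the Laurent expansion in $t$ contains only the powers $t^{-m+2a}$ and $t^{m+1+2a}$, $a\geq0$. Each of our operators equals $-2\big(\partial_t^2-m(m+1)t^{-2}\big)$ plus an operator without $\partial_t$ whose coefficients are regular and even in $t$. The first part lowers exponents by two and kills $t^{-m}$ and $t^{m+1}$, so no other powers appear.

(b) For $re^{(\lambda,x)}$, equation (\ref{Sch}) reads $Tr=0$, where $T=-2\partial_\lambda+L$ and $\partial_\lambda=\sum\lambda_i\,\partial/\partial x_i$. A non-zero homogeneous fraction of negative degree tends to zero along the lines parallel to $\lambda$, because $A(\lambda)\ne0$. So it is not killed by $\partial_\lambda$. Hence $T$ lowers the degree of every non-zero fraction of negative degree by exactly one. This gives uniqueness.

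Now let $re^{(\lambda,x)}$ be admissible and suppose that $Tr\ne0$. Then $Tr$ has negative degree, so the fractions $T^pr$ are non-zero and their degrees tend to $-\infty$. But by (a) all $A^mT^pr$ are polynomials, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose that $\Psi^{(k)}=r^{(k)}e^{(\lambda',z)}$ is admissible on $\mathbb C^k$ and has the form (\ref{form}), as is true for $k=1$. Define $\Psi^{(k+1)}$ by (\ref{res}). It is admissible by Lemma \ref{main}.

Put $z_i=x_i+\tau_i$ and $W=\tau_1\cdots\tau_k\,K(z,x)$. This function is homogeneous of degree zero in $(x,\tau)$, and at $\tau=0$ it is regular and equal to $1$. The integrand of (\ref{res}) is $e^{(\lambda,x)}W^{m+1}r^{(k)}\prod e^{c_i\tau_i}\tau_i^{-m-1}$. Therefore $\Psi^{(k+1)}=r^{(k+1)}e^{(\lambda,x)}$ with
\begin{equation}\label{rec}
r^{(k+1)}=\big\langle W^{m+1}r^{(k)}\big\rangle_m ,
\end{equation}
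where the bracket acts on the Taylor series in $\tau$ term by term:
\begin{equation}\label{mom}
\langle\tau^\alpha\rangle_m=\prod_{i=1}^k\frac{m(m-1)\cdots(m-\alpha_i+1)}{c_i^{\alpha_i}} .
\end{equation}
Each power of $\tau$ costs one degree in $x$ and one in $\lambda$, so $r^{(k+1)}-1$ has negative degree in both. Only $\alpha_i\le m$ contribute, so $A(\lambda)^mr^{(k+1)}$ is polynomial in $\lambda$. Finally, $A(x)^mr^{(k+1)}$ is rational and entire in $x$, hence polynomial. Thus $\Psi^{(k+1)}$ has the form (\ref{form}). By Lemma \ref{known}(b) it is the unique solution of (\ref{Sch}) of this form.
\end{proof}

This completes the proof of the main theorem. In the trigonometric case the degree is replaced by the leading monomial.

\begin{proof}[Proof of Theorem \ref{th3}]
Take $\Omega=\mathbb C\setminus(-\infty,0]$ and principal branches; the formula then extends by analytic continuation. Suppose that $\Phi^{(k)}=r^{(k)}w^{\nu'}$ is admissible, normalised and of the form (\ref{formt}), with $r^{(k)}$ homogeneous of degree zero in $w$. Define $\Phi^{(k+1)}=r^{(k+1)}u^\nu$ by (\ref{rest}). It is admissible by Lemma \ref{main}.

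Put $w_i=u_i(1+\tau_i)$ and $W=K(w,u)\prod w_i\tau_i$. This function is homogeneous of degree zero in $u$, equals $1$ at $\tau=0$, and tends to $1$ in the chamber, uniformly for small $\tau$. The left side of (\ref{rest}) is $u^\nu\oint W^{m+1}r^{(k)}\prod(1+\tau_i)^{c_i-1}\tau_i^{-m-1}d\tau_i$. So (\ref{rec}) holds again, now with
\begin{equation}\label{momt}
\langle\tau^\alpha\rangle_m=\prod_{i=1}^k\frac{m(m-1)\cdots(m-\alpha_i+1)}{(c_i-m)(c_i-m+1)\cdots(c_i-m+\alpha_i-1)} .
\end{equation}
It follows that $r^{(k+1)}$ is homogeneous of degree zero in $u$ and tends to $1$ in the chamber, and that $C_m(\nu)r^{(k+1)}$ is polynomial in $\nu$ with leading term $A(\nu)^m$. Its only poles in $u$ are on $u_i=u_j$, and their order is at most $m$ by admissibility. This gives the form (\ref{formt}).

It suffices to prove the equation and uniqueness for generic $\nu$, such that the numbers $E_\kappa=-4(\nu+\kappa,\nu+\kappa)$, $\kappa\in\mathbb Z^{k+1}$, are distinct. For any ordering of the variables, a non-zero function $ru^\nu$ with $r$ rational has a lexicographically leading term $\mathrm{const}\cdot u^{\nu+\kappa}$, and $\mathcal L$ multiplies this term by $E_\kappa$.

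Let $V$ be the finite-dimensional space of admissible functions $q(u)u^\nu/A(u)^m$, where $q$ is a homogeneous polynomial of the same degree as $A^m$. By Lemma \ref{known}(a), $\mathcal L$ acts on $V$. The action is triangular with simple spectrum, so $V$ is spanned by eigenfunctions. For an eigenfunction, $\kappa$ is determined by the eigenvalue and so is the same for all orderings. If $u_i$ comes last, it is absent from the leading monomial of $A(u)$, whence $\kappa_i\ge0$. Since $\sum\kappa_i=0$, we get $\kappa=0$. Thus $\mathcal L=E_0$ on $V$, which contains $\Phi^{(k+1)}$.

A non-zero difference $ru^\nu$ of two BA functions would also have $\kappa=0$. This is impossible, since $r\to0$ in the chamber.
\end{proof}

\section{Proofs: Selberg-type integrals}

We deduce Theorems \ref{th2} and \ref{th4} together, writing $\lambda$ for $\nu$ in the latter. After the substitutions of Section \ref{proofs}, both assert that
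\begin{equation}\label{sel}
r^{(k+1)}\int\omega=\int W^{-m}r^{(k)}\,\omega .
\end{equation}
Here $\omega=\prod\tau_i^me^{c_i\tau_i}d\tau_i$ on $[0,\infty)^k$ in the rational case, and $\omega=\prod\tau_i^m(1+\tau_i)^{c_i-1}d\tau_i$ on $[-1,0]^k$ in the trigonometric case. By Euler's integrals, $\int\omega$ is the constant in the theorem, and
\begin{equation}\label{euler}
\int\tau^\alpha\omega=\langle\tau^\alpha\rangle_{-m-1}\int\omega
\end{equation}
with the bracket (\ref{mom}) or (\ref{momt}) respectively. So (\ref{sel}) should come from (\ref{rec}) by the reflection $m\to-m-1$, as Felder and Veselov pointed out. We justify this in two steps. Both sides of (\ref{sel}) are meromorphic in $\lambda$, so it is enough to treat $\rho\lambda$ in place of $\lambda$, with $\lambda$ real and generic and $\rho>0$ large.

\medskip\noindent\emph{The two sides have the same asymptotic expansion in $1/\rho$.}
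The moment $\langle\tau^\alpha\rangle_m$ is $O(\rho^{-|\alpha|})$, and the coefficients of its expansion are polynomial in $m$. Hence (\ref{rec}) defines, for every complex $m$, formal series $r^{(n)}=1+\sum_{l\ge1}r_l\rho^{-l}$ with $r_l$ polynomial in $m$. For $l\geq1$, the coefficient $r_l$ is a fraction of negative degree in the rational case, and a rational function of $u$ tending to zero in the chamber in the trigonometric case. The Schr\"odinger equation says that
$$
2\partial_\lambda r_{l+1}=Lr_l,\qquad\text{respectively}\qquad 4\partial_\lambda r_{l+1}=\mathcal Lr_l ,
$$
with $r_0=1$. This holds for all positive integers $m$, and therefore for all $m$.

These equations determine the $r_l$ one after another, because $\partial_\lambda$ kills no non-zero function of the stated type. In the rational case we saw this in Lemma \ref{known}. In the trigonometric case the leading exponent of such a function would satisfy $(\lambda,\kappa)=0$, so $\kappa=0$, and the function would not tend to zero. Since the equations involve only $m(m+1)$, the series $r^{(n)}$ are unchanged by $m\to-m-1$. Thus
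$$
r^{(k+1)}=\big\langle W^{-m}r^{(k)}\big\rangle_{-m-1}
$$
as formal series. By Laplace's method, the right side of (\ref{sel}) is expanded by integrating the Taylor series in $\tau$ term by term. In view of (\ref{euler}), this proves the claim.

\medskip\noindent\emph{The expansion determines the function.}
Consider the Laplace transforms $\int_0^\infty e^{-\rho v}b(v)\,dv$ of real-analytic functions $b$ on $[0,\infty)$ of at most exponential growth. By Watson's lemma such a transform has the expansion $\sum b^{(l)}(0)\rho^{-l-1}$, which determines $b$. This class contains the rational functions of $\rho$ vanishing at infinity. It is closed under division by $\rho$, which corresponds to integrating $b$.

Multiply (\ref{sel}) by the denominator of $r^{(k)}$ as a function of $\rho$, and divide by a high power of $\rho$. The left side is then in our class. On the right use the variables $y_i=\tau_i$, respectively $y_i=-\log(1+\tau_i)$. We obtain a finite sum of terms
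$$
\rho^{-p}\int_{[0,\infty)^k}e^{-\rho\sum|c_i|y_i}\,g(y)\,dy,\qquad p\ge0 .
$$
Each $g$ is real-analytic on the closed orthant and of at most exponential growth, because the $x_j$ have distinct imaginary parts, respectively the $u_j$ have distinct arguments. The integral is the Laplace transform of $b(v)=\mathrm{const}\cdot v^{k-1}\int g(v\theta)\,d\theta$, where $\theta$ runs over the simplex $\theta_i\geq0$, $\sum|c_i|\theta_i=1$. So the right side is in our class too, and (\ref{sel}) follows. \qed

\section{Examples}

Write $x_{ij}=x_i-x_j$, $\lambda_{ij}=\lambda_i-\lambda_j$ and $\xi_{ij}=1/(x_{ij}\lambda_{ij})$. For two particles $W=x_{12}/(x_{12}+\tau_1)$, and (\ref{rec}) gives
$$
r^{(2)}=\sum_{a=0}^m\frac{(m+a)!}{a!\,(m-a)!}\,(-\xi_{12})^a .
$$
The coefficient equals $\frac1{a!}\prod_{b=0}^{a-1}\big(m(m+1)-b(b+1)\big)$, which displays the symmetry $m\to-m-1$.

For three particles and $m=1$ we may work modulo $\tau_1^2$ and $\tau_2^2$:
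$$
W^2=\Big(1+\frac{2\tau_1\tau_2}{x_{12}^2}\Big)\Big(1-\frac{2\tau_1}{x_{13}}\Big)\Big(1-\frac{2\tau_2}{x_{23}}\Big),
\qquad
r^{(2)}=1-\frac{2}{\lambda_{12}(x_{12}+\tau_1-\tau_2)} .
$$
Individual terms of (\ref{rec}) have poles of order two and three at $x_1=x_2$. They cancel, as Lemma \ref{main} requires, and leave
$$
r^{(3)}=1-2(\xi_{12}+\xi_{13}+\xi_{23})+4(\xi_{12}\xi_{13}+\xi_{12}\xi_{23}+\xi_{13}\xi_{23})-12\,\xi_{12}\xi_{13}\xi_{23}.
$$

\section{Concluding remarks}

Lemma \ref{main} is not tied to eigenfunctions. Applied to polynomials, it gives a degree-preserving linear map from the quasi-invariants of $S_k$ to those of $S_{k+1}$, and one may ask for its kernel and image.

We have not treated the deformed formulas of \cite[Section 4]{FV}. The proof of Lemma \ref{main} works for any number $n\geq k$ of variables $x_j$, so it applies to the deformed residues along the hyperplanes $x_i=x_j$. The conditions at the additional particle would have to be checked separately.

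\end{document}
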